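\documentclass[onecolumn,aps,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Multi-time large deviations of the current in the trapped Dyson gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles with logarithmic repulsion, at equilibrium in a harmonic trap. The generating function of their current has been computed for a weak bias and for times much shorter than the relaxation time of the trap. We remove both restrictions and allow any number of observation times. We solve the macroscopic fluctuation theory for the numbers of particles to the right of $k$ given points at $k$ different times. The optimal history is encoded by a real algebraic curve of degree $k+2$; we prove that this curve exists, is unique, and gives the global minimum of the action. For the current through the center of the trap, we obtain the rate function in terms of hypergeometric functions, for every duration and every value of the current. The cost of transferring the entire gas is elementary.
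\end{abstract}
\maketitle

\section{Introduction}

Long-range repulsion suppresses fluctuations. In the Dyson gas \cite{Dyson}, where Brownian particles on a line repel with a $1/r$ force, the variance of the integrated current grows only logarithmically with time. Spohn \cite{Spohn} discovered this law, and Osada and Suzuki \cite{OS} recently proved the corresponding multi-time central limit theorem at inverse temperature $\beta=2$.

Less is known about rare events. Dandekar, Krapivsky and Mallick \cite{DKM} extended the macroscopic fluctuation theory (MFT) \cite{MFT} to the Dyson gas and derived a cumulant generating function (CGF) for the current. Their calculation is perturbative in the bias, and it assumes that the observation ends long before the gas feels its confining potential. Exact large deviation functions are available for static questions: the probability that all particles lie on one side of the trap \cite{DM}, and the distribution of the number of particles on one side, known as the index \cite{MNSV}. For two times and $\beta=2$, gap probabilities obey nonlinear partial differential equations, see \cite{Rumanov}. Multi-time MFT has been studied for diffusive systems \cite{CSJS}. We know of no earlier solution of the multi-time large deviation problem for the Dyson gas.

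Here we solve this problem for the model of \cite{DKM}, keeping the trap. Theorem 1 determines the joint rate function of the particle counts at any number of distinct times. Theorem 2 gives an explicit formula for the current. The regime of \cite{DKM} is a limiting corner of this formula, and we correct the constant found there.

Several ideas are borrowed. The reduction to a complex Burgers equation is due to Matytsin \cite{Matytsin}, and the convexity of the action was exploited by Guionnet \cite{Guionnet}. Loop equations show that coupled matrix models with hard walls lead to algebraic curves \cite{Eynard,EPF}, but they leave open which curve minimizes the action. To select it, we count real intersections and deform real curves, as Kenyon and Okounkov did for tilings of polygons \cite{KO}.

The paper is organized as follows. Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:hydro} formulates the variational problem and introduces the curves. Section~\ref{sec:results} presents the two theorems and examines limiting cases. We conclude in Sec.~\ref{sec:concl}. The proofs occupy the appendices.

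\section{Dyson gas in a trap}
\label{sec:model}

The particles evolve according to
\begin{equation}
\frac{dx_i}{dt}=g\sum_{j\ne i}\frac{1}{x_i-x_j}-\epsilon x_i+\sqrt D\,\eta_i(t),
\qquad \langle\eta_i(t)\eta_j(t')\rangle=2\delta_{ij}\delta(t-t').
\end{equation}
We measure time in units of $1/\epsilon$ and length in units of $\sqrt{gN/\epsilon}$. This replaces $(g,\epsilon,D)$ by $(1/N,\,1,\,1/\beta N)$, where $\beta=g/D$. The gas is at equilibrium (annealed setting), so its typical density, normalized to unity, is the semicircle $q_{\rm sc}=\pi^{-1}\sqrt{2-x^2}$.

Fix times $t_1<\dots<t_k$ and positions $a_1,\dots,a_k$. We call the points $(a_i,t_i)$ \emph{pins}. Let $n_i$ be the fraction of particles to the right of $a_i$ at time $t_i$. We seek the rate function in
\begin{equation}
{\rm Prob}(n_1,\dots,n_k)\asymp e^{-\beta N^2 I(n_1,\dots,n_k)}.
\end{equation}
If all $a_i$ coincide, $N(n_{i+1}-n_i)$ is the current during the $i$th time interval. The joint rate function of these currents is the minimum of $I$ over a common shift of the $n_i$.

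The basic case is the current $J=Nj$ through the origin during a time $\tau$. It corresponds to $a_1=a_2=0$, $t_2=-t_1=\tau/2$ and $j=n_2-n_1$. We write its rate function as $I_\tau(j)$, and its CGF as
\begin{equation}
\ln\langle e^{\beta N\lambda J}\rangle\simeq\beta N^2\mu(\lambda),\qquad
\mu(\lambda)=\max_j\,[\lambda j-I_\tau(j)].
\end{equation}
Reference \cite{DKM} treats $\lambda\ll\tau\ll1$. We keep both $\lambda$ and $\tau$ arbitrary.

\section{Continuous description}
\label{sec:hydro}

\subsection{The action}

A \emph{history} is a weakly continuous family of probability measures $q(x,t)\,dx$, with a velocity field $v$ such that $\partial_tq+\partial_x(qv)=0$. The MFT gives it the weight $e^{-\beta N^2S}$, where
$S=\frac14\iint q\,(v-\pi\Hil[q]+x)^2$ and $\Hil$ is the Hilbert transform. We let time run over the whole line, with $q\to q_{\rm sc}$ at both ends. The evolution before $t_1$ then reproduces the free energy of the annealed initial profile.

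Upon expanding the square, the term linear in $v$ is a time derivative of the free energy and drops out. The identities $\int q\Hil[q]^2=\frac13\int q^3$ and $\pi\int xq\Hil[q]=\frac12$ give
\begin{equation}
\label{action}
S[q]=\frac14\int_{\R}dt\left[\int dx\left(qv^2+\frac{\pi^2}{3}q^3+x^2q\right)-1\right],
\qquad
I(n)=\inf\left\{S[q]:\ \int_{a_i}^\infty q(x,t_i)\,dx=n_i\right\}.
\end{equation}
The bracket in $S$ is nonnegative, since it equals
\begin{equation}
\label{bracket}
\int dx\left[qv^2+\frac{\pi^2}{3}(q-q_{\rm sc})^2(q+2q_{\rm sc})+(x^2-2)_+\,q\right].
\end{equation}
A history of finite action has no atoms, because an atom at time $t_0$ would force $\int q^3dx\gtrsim|t-t_0|^{-1}$.

As in \cite{DKM}, the MFT weight is our starting point. The static and dynamical large deviation principles behind it are theorems for $\beta\ge1$ \cite{BAG,GZ,GH}, and we do not rederive them. Theorems 1 and 2 are statements about the variational problem \eqref{action}, and they are proved without further assumptions.

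\subsection{Characteristics and admissible curves}

Between the pins, the Euler--Lagrange equations say that $f=v+\ii\pi q$ satisfies
\begin{equation}
\label{burgers}
\partial_tf+f\partial_xf=x .
\end{equation}
The characteristics obey $\ddot z=z$. We label them by $(\xi,\varphi)\in\mathbb C^2$:
\begin{equation}
z(t)=\xi\cosh t+\varphi\sinh t,\qquad \dot z(t)=\xi\sinh t+\varphi\cosh t .
\end{equation}
A curve $P(\xi,\varphi)=0$ yields solutions of \eqref{burgers}: put $z(t)=x$, $\dot z(t)=f$, and solve for $f$.

The semicircle comes from the hyperbola $z^2-\dot z^2=\xi^2-\varphi^2=2$. A pin should act as a hard wall, near which $f^2\propto1/(x-a_i)$. These two observations suggest
\begin{equation}
\label{P}
P=(\xi^2-\varphi^2-2)\prod_{i=1}^k\,[z(t_i)-a_i]+Q(\xi,\varphi),\qquad \deg Q\le k-1,
\end{equation}
with a real polynomial $Q$. The line $z(t_i)=a_i$ has the equation $\xi=\ell_i(\varphi)\equiv(a_i-\varphi\sinh t_i)/\cosh t_i$.

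We call $P$ \emph{admissible} if, for real $\varphi$, its $k+2$ roots in $\xi$ are given by real analytic functions $\xi_+,\xi_-,\xi_1,\dots,\xi_k$ on $\R$ such that
\begin{equation}
\label{adm}
\xi_\pm=\pm|\varphi|+O(|\varphi|^{-1}),\qquad \xi_i=\ell_i(\varphi)+O(\varphi^{-2})
\qquad\text{as }\varphi\to+\infty\text{ and as }\varphi\to-\infty .
\end{equation}
Their graphs are denoted by $\Gamma_\pm,\Gamma_1,\dots,\Gamma_k$.

For an admissible $P$, the equation for $f$ has at most one root in the upper half-plane (Appendix~\ref{app:geom}). We put $f=v_P+\ii\pi q_P$ when there is such a root, and $q_P=0$ otherwise. We also define
\begin{equation}
\label{lambda}
\lambda_i=\frac12\int_\R[\ell_i(\varphi)-\xi_i(\varphi)]\,d\varphi .
\end{equation}

\section{Large deviations}
\label{sec:results}

\subsection{Several observation times}

\noindent\textbf{Theorem 1.} \emph{Let $k\ge1$, $t_1<\dots<t_k$ and $a\in\R^k$.}

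\emph{(i) For every admissible $P$, the pair $(q_P,v_P)$ is a history of finite action. Every other history of finite action satisfies}
\begin{equation}
\label{ineq}
S[q]-S[q_P]\ \ge\ \sum_{i=1}^k\lambda_i\,\big(n_i[q]-n_i[q_P]\big)+\frac{\pi^2}{12}\iint(q-q_P)^2(q+2q_P)\,dx\,dt .
\end{equation}

\emph{(ii) For any pairwise distinct $n_1,\dots,n_k\in(0,1)$, there is exactly one admissible $P$ with $n_i[q_P]=n_i$ for all $i$. Its history is the unique minimizer in \eqref{action}, and}
\begin{equation}
I(n)=S[q_P],\qquad \partial I/\partial n_i=\lambda_i .
\end{equation}

Part (i) is proved in Appendices~\ref{app:geom} and \ref{app:opt}, and part (ii) in Appendix~\ref{app:exist}. Since $I$ is convex and finite on $(0,1)^k$, its values at coinciding $n_i$ follow by continuity.

The theorem replaces the MFT boundary-value problem by finitely many equations. Generically, $k(k-1)/2$ of the $k(k+1)/2$ coefficients of $Q$ are fixed by requiring that the branches $\Gamma_i$ cross pairwise. The other $k$ are fixed by the periods $n_i=\pi^{-1}\Im\int_{\Gamma_+}^{\Gamma_i}\xi\,d\varphi$.

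Each pin with $\lambda_i\ne0$ opens a void in space-time. At time $t_i$ there is a gap on one side of $a_i$, and the density diverges as $|x-a_i|^{-1/2}$ on the other side.

\subsection{The current}

Put $\theta=\tau/2$ and $\kappa=\tanh\theta$. For the current, the relevant curves form the one-parameter family
\begin{equation}
\label{quartic}
(\xi^2-\varphi^2-2)(\xi^2-\kappa^2\varphi^2)+\kappa^2\left[4w(1+w^2)\varphi+w^2(2+3w^2)\right]=0 .
\end{equation}
At $x=t=0$ this gives $f=w+\ii\sqrt{2+2w^2}$. Thus $w$ is the flow velocity at the origin, halfway through the observation. Let
\begin{equation}
F(X)={}_2F_1\!\left(\tfrac16,\tfrac56;1;X\right),\qquad
X(w)=27\cosh^2\!\theta\;\frac{w^2(1+w^2)^2}{(2+3w^2)^3}.
\end{equation}
The function $X(w)$ increases from $0$ to $\cosh^2\theta$, so it equals $1$ at a unique $w_*>0$.

\medskip
\noindent\textbf{Theorem 2.} \emph{For $\tau>0$ and $0\le w\le w_*$, define}
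\begin{equation}
\label{main}
\lambda(w)=\pi\sinh\theta\int_0^w\frac{1+3u^2}{\sqrt{2+3u^2}}\,F\big(X(u)\big)\,du,
\qquad
j(w)=2\sinh\theta\int_0^w\frac{1+3u^2}{\sqrt{2+3u^2}}\,F\big(1-X(u)\big)\,du .
\end{equation}
\emph{Then $j(w)$ increases from $0$ to $1$. The rate function and the CGF are even, and}
\begin{equation}
\label{Imu}
I_\tau\big(j(w)\big)=\int_0^w\lambda(u)\,j'(u)\,du,\qquad
\mu\big(\lambda(w)\big)=\int_0^wj(u)\,\lambda'(u)\,du .
\end{equation}
\emph{For $\lambda\ge\lambda(w_*)$ the current saturates, and $\mu(\lambda)=\lambda-I_\tau(1)$.}

\medskip
The proof is in Appendix~\ref{app:periods}. A compact consequence is
\begin{equation}
\label{second}
I_\tau''(j)=\frac{1}{\mu''(\lambda)}=\frac\pi2\,\frac{F(X)}{F(1-X)} .
\end{equation}

\subsection{Limiting cases}

\emph{Weak bias.} As $X\to0$, we have $2\pi F(1-X)=\ln(432/X)+o(1)$ and $X\simeq27\lambda^2/(4\pi^2\kappa^2)$. Integrating \eqref{second} twice gives, for every $\tau$,
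\begin{equation}
\label{weak}
\mu(\lambda)=\frac{\lambda^2}{\pi^2}\left[\ln\frac{8\pi\tanh(\tau/2)}{|\lambda|}+\frac32\right]+o(\lambda^2).
\end{equation}

\emph{Short times.} The variables of \cite{DKM} are $T=2N\tau/\pi^2$, $\tilde\lambda=N\lambda/T$ and $\tilde\mu=N^2\mu/T^2$. When $\tau\to0$ at fixed $w$, Eq.~\eqref{main} gives finite limits for $\tilde\lambda$ and $J/T$, with $\cosh\theta$ replaced by $1$ in $X$. For small $\tilde\lambda$,
\begin{equation}
\tilde\mu\simeq\frac{\tilde\lambda^2}{\pi^2}\left[\ln\frac{2\pi^3}{|\tilde\lambda|}+\frac32\right].
\end{equation}
In \cite{DKM} the bracket is $\ln(\pi^3/|\tilde\lambda|)+\frac12$. The leading logarithm agrees, but the constant differs. Cumulants of fixed order probe $\lambda=O(1/N)$, and we make no claim about them.

\emph{Long times.} As $\tau\to\infty$ the two counts become independent, which provides a check of the constant in \eqref{weak}. For $\beta=2$, the index $N_+$ satisfies \cite{IK}
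\begin{equation}
\langle e^{2\pi s(N_+-N/2)}\rangle\simeq|G(1+\ii s)|^2(8N)^{s^2},
\end{equation}
where $G$ is the Barnes function. For large $s$ the logarithm of the right-hand side is $s^2[\ln(8N/s)+\frac32]$ to order $s^2$. Two independent copies with $s=N\lambda/\pi$ reproduce \eqref{weak}, including the constant.

\emph{Complete transfer.} Appendix~\ref{app:transfer} shows that the dependence on the duration is algebraic in $w$:
\begin{equation}
\label{dtau}
\left.\partial_\tau I_\tau\right|_j=-\tfrac18\,\kappa\,w^2(2+3w^2).
\end{equation}
Integrating along $j=1$ gives the cost of moving the entire gas across the origin,
\begin{equation}
\label{transfer}
I_\tau(1)=\frac14\ln\!\big[9(1+w_*^2)\big]=\frac14\ln\frac{3\tan3\omega}{\tan\omega},
\qquad \omega=\frac13\arcsin\frac1{\cosh(\tau/2)} .
\end{equation}
For $\beta=1,2,4$, this is the rate for a stationary Gaussian matrix process to be negative definite at one time and positive definite a time $\tau$ later. The integration constant is fixed at $\tau\to0$. The limit $I_\infty(1)=\frac12\ln3$ is therefore an independent check: it is twice the exponent of Dean and Majumdar \cite{DM}.

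\section{Conclusions}
\label{sec:concl}

The MFT of the trapped Dyson gas is exactly solvable for particle counts at any finite set of distinct times. Each observation adds one real branch to an algebraic curve. For the current, the resulting rate function interpolates between the regime of \cite{DKM} and the static index problem, and it extends up to the transfer of the whole gas.

We have not treated deterministic initial profiles, several pins at the same time, or corrections beyond order $N^2$. It would be interesting to let the pins become dense in time, and to find the analogous curves for the lattice Dyson gas \cite{ZDS}, where densely packed regions can form as well as voids.

\appendix

\section{The history defined by an admissible curve}
\label{app:geom}

\subsection{Topology}

The curve \eqref{P} has $k+2$ distinct simple points at infinity. By \eqref{adm}, each $\Gamma_i$ closes up through one of them, while $\Gamma_+$ and $\Gamma_-$ join into a single loop. Any two $\Gamma_i,\Gamma_j$ meet, because $\xi_i-\xi_j$ changes sign.

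We use two classical facts about an irreducible real plane curve of degree $d$. First, its genus is $(d-1)(d-2)/2-\delta$, where the singularity invariant $\delta$ is at least the total intersection number of distinct local branches. Second, its normalization has at most $\text{genus}+1$ real loops (Harnack's inequality).

A component that does not contain $\Gamma_\pm$ carries $d$ of the $\Gamma_i$, so $\delta\ge d(d-1)/2$. This forces $d=1$, and the component is a line $z(t_i)=a_i$. We call such a pin \emph{idle}; it has $\lambda_i=0$. Dividing out the idle lines leaves an admissible polynomial for the remaining, \emph{active}, pins and does not change $q_P$. In this appendix and the next we may therefore assume that $P$ is irreducible.

The $k+1$ real loops give genus $\ge k$, and $\delta\ge k(k-1)/2$ gives genus $\le k$. Hence the genus is $k$. Any two $\Gamma_i$ cross exactly once and transversally, and there are no other singularities.

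The half $\Sigma=\{\Im\varphi>0\}$ of the normalization is bounded by the $k+1$ real loops, so it is a sphere with $k+1$ holes. The form $\xi\,d\varphi$ is real on $\Gamma_i$ and has no residue at its point at infinity. Therefore
\begin{equation}
H(p)=\frac1\pi\Im\int_{\Gamma_+}^p\xi\,d\varphi
\end{equation}
is single-valued on $\Sigma$ and constant on each real branch. We have $H(\Gamma_+)=0$. Also $H(\Gamma_-)=1$, since $\xi=\varphi+1/\varphi+\dots$ at a point at infinity joining $\Gamma_+$ to $\Gamma_-$.

\subsection{Between the pins}

For $t\notin\{t_i\}$, the line $z(t)=x$ meets the curve in $k+2$ finite points, counted with multiplicity. By \eqref{adm}, an odd number of them lie on each $\Gamma_i$, and an even number on each of $\Gamma_\pm$. So exactly one of three cases occurs, and in each we select a point $p(x,t)$:
\begin{itemize}
\item[(a)] There is one non-real conjugate pair. Select the point with $\Im\dot z(t)>0$. It lies in $\Sigma$, since $\Im\varphi=\cosh t\,\Im\dot z(t)$.
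\item[(b)] There are three points on one $\Gamma_i$. Select the middle one in the order of $\varphi$.
\item[(c)] There are two points on $\Gamma_+$ or on $\Gamma_-$. Select the one with larger $\varphi$.
\end{itemize}
When a conjugate pair becomes real, it forms a double point, and that point is selected. Hence $p(x,t)$ is continuous.

Let $f(x,t)$ be the value of $\dot z(t)$ at $p(x,t)$. Then $\Im f=\pi q_P$, and we extend $v_P=\Re f$ to the empty regions. Equation \eqref{burgers} holds away from the discriminant locus, which is a locally finite union of analytic arcs. Its imaginary part is the continuity equation. Since $f$ is continuous, the form
\begin{equation}
\label{Psi}
d\Psi=f\,dx+\tfrac12(x^2-f^2)\,dt
\end{equation}
is closed. It defines a $C^1$ function $\Psi$ in each of the $k+1$ strips bounded by the pin times.

On $\Gamma_\pm$, the quantity $z^2-\dot z^2=\xi^2-\varphi^2$ is bounded, and $\dot z(t)$ vanishes somewhere. So case (c) holds for $|x|>C$, uniformly in $t$, and there $|f|\le|x|+C$.

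At fixed $t$, the form $\dot z\,dz+\xi\,d\varphi$ is the differential of a real quadratic polynomial. Integrating along $p(\cdot,t)$ shows that, in cases (b) and (c), the mass to the right of $x$ equals $H(p(x,t))$. In particular, the total mass is $1$.

As $t\to\pm\infty$, the suitably normalized equation for $f$ tends to $(x^2-f^2-2)(x\mp f)^k=0$. The two roots of the first factor correspond to points near an end of $\Gamma_\pm$, so they do not lie on any $\Gamma_i$, and $p$ is one of them. Thus $f^2\to x^2-2$ locally uniformly, and $q_P\to q_{\rm sc}$.

\subsection{Across a pin}

On the line $z(t_i)=a_i$, the polynomial $P$ reduces to $Q$. This restriction is not identically zero, and it has a zero on each $\Gamma_j$ with $j\ne i$. Hence it has degree exactly $k-1$ and no further zeros. It follows that $z(t_i)-a_i$ has constant sign on $\Gamma_i$. Near the point at infinity of $\Gamma_i$,
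\begin{equation}
z(t_i)-a_i=\chi(u)=cu^2+O(u^3),\qquad u=1/\dot z(t_i),\qquad c\ne0 .
\end{equation}
For $x\ne a_i$, the line $z(t_i)=x$ has $k+1$ finite intersections with the curve, at least $k-1$ of them on the other $\Gamma_j$. So the values of $z(t_i)$ on $\Gamma_i$ fill an interval $G_i$ adjacent to $a_i$, each value being taken twice. This interval is the gap. By \eqref{lambda}, it lies to the left of $a_i$ if $\lambda_i>0$ and to the right if $\lambda_i<0$.

\emph{A bound on $f$.} Let $(x,t)$ be near the pin, and put $\sigma=\tanh(t-t_i)$ and $y=x/\cosh(t-t_i)-a_i$. Of the intersection points, $k-1$ stay near the zeros of $Q$ on the other $\Gamma_j$. The remaining three, which include $p$, are the small roots of $\chi(u)+\sigma/u=y$.

The selected root $u$ has a companion root $u'$ with $|u'|\le|u|$. In case (a) this is the conjugate, and in case (b) it is the outer root of the same sign. Subtracting their equations gives
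\[
\frac{\chi(u)-\chi(u')}{u-u'}=\frac{\sigma}{uu'},
\]
with a derivative on the left if $u=u'$. Hence $|\sigma|\le C|u|^3$, and then $|y|\le C|u|^2$. This proves
\begin{equation}
\label{bound}
|f|\le C\min\big(|y|^{-1/2},\,|\sigma|^{-1/3}\big).
\end{equation}
So $\partial_t\Psi$ is integrable in time, and $\Psi$ has continuous limits $\Psi_i^-(x)$ and $\Psi_i^+(x)$ as $t\uparrow t_i$ and $t\downarrow t_i$. The action density is at most $C(1+|f|^3)$, which is integrable near the pin.

\emph{The jump.} Fix $x\ne a_i$ and let $t\to t_i$. One intersection point escapes along $\Gamma_i$, with $1/u\simeq(x-a_i)/(t-t_i)$, and it is never the selected one. If $x\notin G_i$, the one-sided limits $f^-$ and $f^+$ therefore coincide.

If $x\in G_i$, two points of $\Gamma_i$ remain finite. Call their velocities $f_>$ and $f_<$, the first belonging to the larger $\varphi$. We have $f_>>f_<$ near $a_i$, and hence throughout the interior of $G_i$, because the two points are distinct. The escaping point changes ends when $t$ crosses $t_i$. Rule (b) then gives $f^--f^+=f_>-f_<$ if the gap is on the left, and the opposite sign if it is on the right. In both cases
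\begin{equation}
\int_{G_i}(f^--f^+)\,dx=-\int_{\Gamma_i}[z(t_i)-a_i]\,d\dot z(t_i)=2\lambda_i .
\end{equation}
Consequently $q_P$ is weakly continuous at $t_i$, with $n_i[q_P]=H(\Gamma_i)$. Moreover, $\Phi=\Re\Psi$ satisfies
\begin{equation}
\label{jump}
\Phi_i^--\Phi_i^+={\rm const}+2\lambda_i\,\mathbf 1_{x>a_i}+E_i(x),
\end{equation}
where $E_i\ge0$ vanishes outside the gap.

\section{Optimality}
\label{app:opt}

By \eqref{Psi}, $\partial_x\Phi=v_P$ and $2\partial_t\Phi=x^2-v_P^2+\pi^2q_P^2$. For any history we therefore have the pointwise identity
\begin{equation}
qv^2+\frac{\pi^2}3q^3+x^2q=2q(\partial_t\Phi+v\partial_x\Phi)-\frac{2\pi^2}{3}q_P^3+q(v-v_P)^2+\frac{\pi^2}3(q-q_P)^2(q+2q_P).
\end{equation}
Subtract the same identity written for $(q_P,v_P)$, and integrate over $x\in\R$ and $t_-<t<t_+$.

In each strip, the first term on the right integrates to the increment of $2\int\Phi\,(q-q_P)\,dx$. This is legitimate because $\Phi$ is $C^1$, its derivatives grow at most quadratically in $t$-derivative and linearly in $x$-derivative as $|x|\to\infty$, and $q$ has finite kinetic energy and continuous second moment.

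The $i$th pin contributes $2\int(\Phi_i^--\Phi_i^+)(q-q_P)\,dx$. By \eqref{jump} this is at least $4\lambda_i(n_i[q]-n_i[q_P])$, since $q_P$ vanishes in the gap.

It remains to control the ends. Since $S[q]<\infty$, we can send $t_\pm\to\pm\infty$ along times at which \eqref{bracket} tends to zero. Along these times both $q$ and $q_P$ converge to $q_{\rm sc}$, together with their second moments. The functions $\Phi(x,t_\pm)-\Phi(0,t_\pm)$ are locally equicontinuous and bounded by $C(1+x^2)$. So the end terms vanish.

Choosing $q=q_{\rm sc}$ shows that $S[q_P]$ is finite. For general $q$ we obtain \eqref{ineq}. This proves Theorem 1(i).

\section{Existence and uniqueness of the curve}
\label{app:exist}

Fix the times. Let $\Omega$ be the set of $(a,n)\in\R^k\times(0,1)^k$ with pairwise distinct $n_i$. Let $\mathcal M$ be the set of admissible pairs $(a,Q)$ whose $(a,n)$ lies in $\Omega$. We show that the map $\mathcal M\to\Omega$ is a homeomorphism.

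\emph{Continuity.} At $t=t_i$ and $x\neq a_i$, the density $q_P$ depends continuously on $(a,Q)$. Comparing powers of $f$ in \eqref{P} gives $q_P\le C(1+|x-a_i|^{-1/2})$. The support lies between the extreme real solutions $x$ of $P=0$ with $f=0$. Both bounds are uniform for bounded $(a,Q)$. By dominated convergence, $n_i$ is continuous on the set of admissible polynomials.

\emph{Injectivity.} By \eqref{ineq}, the data $(a,n)$ determine the history. The history determines infinitely many non-real points of the curve, hence its nonlinear irreducible factor. The other factors are the lines $z(t_i)=a_i$ of the remaining pins.

\emph{The image is open.} Take a point of $\mathcal M$. For an idle pin, $n_i$ differs from $0$, from $1$ and from the other $n_j$. Hence case (a) holds at $(a_i,t_i)$ for the nonlinear factor. The idle line therefore misses $\Gamma_\pm$ and meets each active $\Gamma_j$ once, transversally. Thus all real singularities are points where $r\ge2$ of the $\Gamma_i$ cross transversally, and $\sum r(r-1)/2=k(k-1)/2$.

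We deform the curve while keeping these crossings; the argument is a version of the classical one for families of singular plane curves \cite{DH}. Near an $r$-fold point, Weierstrass preparation replaces a perturbed polynomial by a monic polynomial $W$ of degree $r$ in $\xi$. Its coefficients are bounded and holomorphic in a small $\varphi$-disc, and real on the real axis. We solve
\begin{equation}
W=\prod_\alpha\,[\xi-\xi_\alpha(\varphi)-\delta_\alpha(\varphi)]+B(\xi,\varphi),\qquad\deg B\le r-2,
\end{equation}
for functions $\delta_\alpha$ of the same kind and a polynomial $B$. The product runs over the $r$ branches.

The linearized equation is $\delta W=B-\sum_\alpha\delta_\alpha\prod_{\alpha'\ne\alpha}(\xi-\xi_{\alpha'})$, and it has a unique solution. Indeed, $B$ must be the Taylor polynomial of $\delta W$ at the crossing. Each $\delta_\alpha$ then follows by setting $\xi=\xi_\alpha$, where the product vanishes to order exactly $r-1$.

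By the implicit function theorem, $B=0$ is a system of $r(r-1)/2$ real analytic equations on $(a,Q)$ which ensures that the $r$ branches persist. Its linearization in $Q$ says that $\delta Q$ has multiplicity at least $r-1$ at the crossing.

These $k(k-1)/2$ equations are independent. To prove this, it suffices to show that no nonzero $\delta Q$ of degree at most $k-2$ solves the linearized system, since such polynomials form a space of dimension $k(k-1)/2$. A solution has at least $k-1$ zeros on each $\Gamma_i$. It is thus divisible by any idle line, and dividing by that line reduces $k$ by one. So we may assume that $P$ is irreducible and $k\ge2$.

View $\delta Q$ as a projective curve of degree $k-2$. The closure of $\Gamma_i$ is a non-contractible loop in the real projective plane, so the number of zeros on it has the parity of $k-2$. This number is therefore at least $k$. The total, at least $k^2$, exceeds the B\'ezout bound $(k-2)(k+2)$. This contradiction proves independence.

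The solutions thus form a manifold of dimension $k+k(k+1)/2-k(k-1)/2=2k$. Its points near the given one are admissible, because away from the crossings the real roots are simple and persist, also at infinity. The map from this manifold to $\Omega$ is continuous and injective. By invariance of domain it is open.

\emph{The image is closed in $\Omega$.} Take a sequence in $\mathcal M$ whose image converges in $\Omega$. The sum of the squares of the roots $\xi_\alpha(\varphi)$ does not involve $Q$, and these roots are real for real $\varphi$. So they are bounded for bounded real $\varphi$. Hence $Q$ is bounded, and we may assume that it converges.

We claim that the branch points of the projection from $\Sigma$ to the $\varphi$-plane stay at a positive distance from the real axis. There are none at large $|\varphi|$, since the points at infinity are simple. Suppose that one lies in a half-disc of radius $\eta$ centered on the real axis. The component of the preimage that contains it has degree at least two, so it borders two different real branches. The number of branch points is bounded. Lifting segments drawn from the center to the branch points, we can join the two real branches by a path of $\varphi$-length $O(\eta)$. Their values of $H$ then differ by $O(\eta)$. But these values are distinct members of the list $0,1,n_1,\dots,n_k$, which stay apart. This proves the claim.

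The functions $\xi_\alpha$ therefore extend to a fixed strip, where they are locally bounded, and their limits are analytic. The asymptotics \eqref{adm} persist, since the expansions at infinity depend continuously on $(a,Q)$. So the limit is admissible, and by continuity it has the limiting $(a,n)$.

\emph{Conclusion.} The choice $Q=0$ is admissible and gives the semicircle. Taking the $a_i$ to be its quantiles, we reach every ordering of the $n_i$, that is, every connected component of $\Omega$. The image is open and closed, so the map is onto, and its inverse is continuous.

Finally, $S$ is convex in $(q,qv)$, so $I$ is convex. By \eqref{ineq}, $\lambda$ is a subgradient of $I$. It depends continuously on $n$, so it is the gradient. This proves Theorem 1(ii).

\section{Periods of the curve for the current}
\label{app:periods}

Multiplied by $\cosh^2\theta$, the polynomial \eqref{quartic} has the form \eqref{P}, with $\ell_1=-\ell_2=\kappa\varphi$. It equals $\xi^4-h\xi^2+r^2$, where
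\begin{equation}
h=(1+\kappa^2)\varphi^2+2,\qquad r=\kappa(\varphi+w)\varrho,\qquad \varrho=\sqrt{(\varphi-w)^2+\nu^2},\qquad\nu^2=2+2w^2 .
\end{equation}
With $\eta_\pm=\sqrt{h\pm2r}$, its roots are
\begin{equation}
\xi_\pm=\pm\tfrac12(\eta_++\eta_-),\qquad\xi_1=-\xi_2=\tfrac12(\eta_+-\eta_-).
\end{equation}
The curve is admissible whenever $h\pm2r>0$ on $\R$. The symmetry $\xi\to-\xi$ gives $n_2=1-n_1$ and $\lambda_2=-\lambda_1\equiv\lambda$. By \eqref{ineq}, $q_P$ then minimizes $S-\lambda j$ among all histories.

\emph{Reduction to a quartic.} Substitute $\varphi=w+\frac\nu2(e^\theta\zeta-e^{-\theta}/\zeta)$ and $\varrho=\frac\nu2(e^\theta\zeta+e^{-\theta}/\zeta)$. Then
\begin{equation}
h-2r=\frac{\nu^2R(\zeta)}{4\zeta^2\cosh^2\theta},\qquad
R=\zeta^4+\frac{4w}\nu\left(e^{-\theta}\zeta^3-e^\theta\zeta\right)+\frac4{\nu^2}\zeta^2+1 .
\end{equation}
Positive $\zeta$ describe $\eta_-^2$, and negative $\zeta$ describe $\eta_+^2$. The ${\rm SL}_2$ invariants of a quartic $\sum c_l\zeta^l$ are
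\[
\Delta_2=12c_4c_0-3c_3c_1+c_2^2,\qquad
\Delta_3=72c_4c_2c_0+9c_3c_2c_1-27c_4c_1^2-27c_3^2c_0-2c_2^3 .
\]
For $R$, with $u=w^2/(1+w^2)$, they are
\begin{equation}
\Delta_2=4(2+u)^2,\qquad \Delta_3=16\left[(2+u)^3-54u\cosh^2\theta\right]=2\Delta_2^{3/2}\,(1-2X).
\end{equation}
The discriminant of $R$ is proportional to $4\Delta_2^3-\Delta_3^2=16\Delta_2^3X(1-X)$, and $R=(\zeta^2+1)^2$ at $w=0$. Hence, for $0<w<w_*$, $R$ is positive on $\R$ and has simple roots. The curve is admissible in this range.

An ${\rm SL}_2(\R)$ transformation brings $R$ to the form $A^2[\zeta^4+2(1-2m)\zeta^2+1]$ with $0<m<1$. Comparing invariants gives
\begin{equation}
\nu A\,(1-m+m^2)^{1/4}=\sqrt{2+3w^2},\qquad
1-2X=\frac{(1+m)(2-m)(1-2m)}{2(1-m+m^2)^{3/2}} .
\end{equation}
Let $K(m)$ be the complete elliptic integral with parameter $m$, and let $\zeta_0$ be a root of $R$ in the upper half-plane. In the normal form one finds
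\begin{equation}
\label{periods}
\int_\R\frac{d\zeta}{\sqrt R}=\frac{2K(m)}A,\qquad
\Im\int_\R^{\zeta_0}\frac{d\zeta}{\sqrt R}=\frac{K(1-m)}{2A}.
\end{equation}
The second integral starts anywhere on the real axis and is evaluated along the unit circle.

We use the classical transformation $F(X)=\frac2\pi(1-m+m^2)^{1/4}K(m)$, valid for $X$ and $m$ related as above (it is equivalent to the signature-six formula in \cite{BBG}). The substitution $m\to1-m$ sends $X$ to $1-X$. Thus
\begin{equation}
\label{KF}
\frac{K(m)}{\nu A}=\frac{\pi F(X)}{2\sqrt{2+3w^2}},\qquad
\frac{K(1-m)}{\nu A}=\frac{\pi F(1-X)}{2\sqrt{2+3w^2}} .
\end{equation}

\emph{The two derivatives.} At fixed $\varphi$ we have $\partial_wr=2\kappa(1+3w^2)/\varrho$. Therefore
\begin{equation}
\partial_w\eta_\pm=\pm\frac{2\kappa(1+3w^2)}{\varrho\,\eta_\pm},\qquad
\frac{d\varphi}{\varrho\,\eta_-}=\frac{2\cosh\theta}{\nu}\,\frac{d\zeta}{\sqrt R},
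\end{equation}
and the second formula holds for $\eta_+$ on the negative $\zeta$-axis. Differentiating $\lambda=\frac12\int(\xi_1-\kappa\varphi)\,d\varphi$ gives
\begin{equation}
\lambda'(w)=\frac{\sinh\theta\,(1+3w^2)}{\nu}\int_\R\frac{d\zeta}{\sqrt R}.
\end{equation}

A path from the real axis around a zero of $\eta_-$ and back leads from $\Gamma_+$ to $\Gamma_1$. Since $\xi_+-\xi_1=\eta_-$,
\begin{equation}
\label{n1}
n_1=\frac1\pi\Im\int^{\zeta_0}\eta_-\,d\varphi ,
\end{equation}
where the path starts on the positive $\zeta$-axis. The integrand vanishes at the moving endpoint, so $j=1-2n_1$ satisfies
\begin{equation}
j'(w)=\frac{8\sinh\theta\,(1+3w^2)}{\pi\nu}\,\Im\int_\R^{\zeta_0}\frac{d\zeta}{\sqrt R}.
\end{equation}
Both $\lambda$ and $j$ vanish at $w=0$. Inserting \eqref{periods} and \eqref{KF} gives \eqref{main}.

\emph{The endpoint.} At $w=w_*$ the nonnegative quartic $R$ has a multiple root. This root is real, since a non-real double root would give $X=0$. If it were negative, the analogue of \eqref{n1} for $\eta_+$ would give $n_2\to0$, whereas $n_2>1/2$. So it is positive. The path in \eqref{n1} then shrinks to a point, and $j\to1$.

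Every $j\in[0,1)$ is thus attained, and $I_\tau'(j)=\lambda$. The value $I_\tau(1)$ equals the limit as $j\to1$: Eq.~\eqref{ineq} gives one inequality, and Fatou's lemma applied to the limiting history gives the other. Reflection of $x$ shows that $I_\tau$ is even. Taking the Legendre transform completes the proof of Theorem 2.

\section{Complete transfer}
\label{app:transfer}

Put $b=\sqrt3\,w/\sqrt{2+3w^2}$ and $y=\sqrt X=\frac12b(3-b^2)\cosh\theta$. Equation \eqref{main} becomes
\begin{equation}
\lambda=\frac\pi{\sqrt3}\,\mathcal G[Y_1],\qquad j=\frac2{\sqrt3}\,\mathcal G[Y_2],\qquad
\mathcal G[Y]=\sinh\theta\int_0^bY(y)\,\frac{1+b^2}{(1-b^2)^2}\,db,
\end{equation}
where $Y_1=F(y^2)$ and $Y_2=F(1-y^2)$. Both functions solve $[y(1-y^2)Y']'=\frac59yY$, and their Wronskian is given by $y(1-y^2)(Y_1Y_2'-Y_2Y_1')=-1/\pi$. For either solution,
\begin{equation}
\partial_\theta\mathcal G=\cosh\theta\left[\frac b{1-b^2}+\frac{b^3(5-b^2)}{12}\right]Y-\frac{b\,y(1-y^2)}{(1-b^2)\cosh\theta}\,Y' .
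\end{equation}
Indeed, both sides vanish at $b=0$, and the differential equation shows that their $b$-derivatives agree. The Wronskian now gives
\begin{equation}
\partial_b\!\left(\partial_\theta I_\tau|_j\right)=\partial_\theta\lambda\,\partial_bj-\partial_b\lambda\,\partial_\theta j=-\frac\kappa3\,\partial_b\frac{b^2}{(1-b^2)^2}.
\end{equation}
Integrating from $b=0$ yields \eqref{dtau}.

On $j=1$ we have $\cosh\theta=2/[b(3-b^2)]$. Hence
\begin{equation}
dI_\tau(1)=\frac{b\,db}{(1-b^2)(3-b^2)}=\frac14\,d\ln(1+w_*^2).
\end{equation}

To fix the constant, let $\tau\to0$ at fixed $j\in(0,1)$. Then $1-X\simeq1/(3w^4)-\tau^2/4$, so $w_*^4\simeq4/(3\tau^2)$. Equation \eqref{main} gives $j\simeq w^2/w_*^2$, and \eqref{second} becomes
\begin{equation}
I_\tau''(j)=\frac14\ln\frac{1728\,j^2}{\tau^2(1-j^2)}+o(1).
\end{equation}
The endpoint singularities are only logarithmic, and the layer $w=O(1)$ has width $O(\tau)$ in $j$, so we may integrate:
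\begin{equation}
I_\tau(1)=\int_0^1(1-j)\,I_\tau''(j)\,dj=\frac18\ln\frac{108}{\tau^2}+o(1).
\end{equation}
Comparison with $\frac14\ln(1+w_*^2)\simeq\frac18\ln[4/(3\tau^2)]$ shows that the constant is $\frac14\ln9$. Substituting $b=2\sin\omega$ gives the second form of \eqref{transfer}.

\end{document}
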